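\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ev}{\mathrm{ev}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Simple limits of dimension drop circle algebras]
{An elementary classification of simple limits of dimension drop circle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

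\begin{abstract}
We give a short, self-contained proof of Mygind's theorem that the Elliott
invariant classifies the simple unital infinite dimensional inductive limits
of finite direct sums of algebras
$$
\{f\in C(\T)\otimes M_n: f(x_i)\in M_{d_i},\ i=1,\dots,N\}.
$$
The proof works with traces and determinants of finite dimensional
representations. It needs no $KK$-theory, no semiprojectivity, and no
reduction to injective connecting maps.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The first simple $C^*$-algebras to be classified by $K$-theory and traces were
inductive limits of algebras of matrix valued functions on an interval or a
circle \cite{EAIS}, \cite{EATS}, \cite{NT}. Thomsen \cite{TATD} and Jiang and
Su \cite{JS} allowed the dimension to drop at finitely many points, and Mygind
\cite{M} found a common extension of their theorems. His building blocks are
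the algebras displayed in the abstract. Our aim is to give a short proof of his
main result (see Theorem \ref{main} for the precise statement):

\begin{thm}[Mygind]
Let $A$ and $B$ be simple unital infinite dimensional inductive limits of
sequences of finite direct sums of building blocks. Every isomorphism between
their Elliott invariants is induced by a *-isomorphism $A\to B$.
\end{thm}

Two kinds of proof are known to us. The one in \cite{M} computes the
$K$-homology and $KK$-theory of building blocks and lifts $KK$-classes to
*-homomorphisms. It also uses the universal coefficient theorem,
semiprojectivity, Li's approximation theorem for Markov operators \cite{Li},
and a reduction to injective connecting maps. Alternatively, one can deduce the
theorem from Lin's classification of limits of generalized dimension drop
algebras \cite{Lin}, or from the general classification theorem (see
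\cite{GLN}, \cite{CGSTW}). These results cover far more algebras, but they rest
on $\mathcal Z$-stability and on deep theorems about morphisms. Masumoto
\cite{Mas} has given an elementary proof of the special case that characterizes
the Jiang--Su algebra.

The proof below uses basic $K$-theory and representation theory, the simple
connectivity of $SU(n)$, and Elliott's approximate intertwining argument.
Three observations make it short.

First, we record the determinants of unitaries at the finite stages and form
their \emph{algebraic} inductive limit. The torsion subgroup of this limit
retains the multiplicities for which $KK$-theory is used in \cite{M}. The limit
is an extension of $K_1$ by a divisible group, so a single choice of splitting
for each algebra settles all questions of compatibility (section 7).

Second, we compare *-homomorphisms that are defined on a late stage $A_k$, but
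only on elements coming from an earlier stage $A_j$. On $A_j$ such maps
automatically have many eigenvalues in some arcs and spectral gaps in the
others. One integral formula then matches their eigenvalues (section 5). The
connecting maps need not be injective.

Third, a *-homomorphism with given traces can be built by keeping almost all of
its eigenvalues constant on each of many short arcs. The remaining ones may move
freely, except for one that fixes the determinant (section 6).

Much of the framework is taken from earlier work. The scheme of existence,
uniqueness and intertwining is Elliott's. The use of determinants, and the exact
sequence of Proposition \ref{exact}, go back to Thomsen \cite{T95} and Nielsen
and Thomsen \cite{NT}. From \cite{M}, which builds on \cite{NT} and \cite{TATD},
we take the elements $v$ and $w_i$ of section 3, the cyclically ordered lifts of
eigenvalues, the adjustment near exceptional points in Proposition \ref{conj},
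and the correction of a determinant by one eigenvalue. Lemma \ref{path} is a
version of \cite[Theorem 1.4]{TATD}. The function $H$ of section 4 is familiar
from optimal transport on the circle \cite{CM}. The link between $KK$-theory and
torsion determinants was found in \cite{M}; see also \cite{CGSTW}. Mygind showed
later that $KL$ is determined by other invariants for certain projectionless
algebras in his class \cite{M2}. Non-Hausdorff determinant groups of general
$C^*$-algebras are studied in \cite{GM}. No result of these papers is assumed
below. We do not reprove the additional theorems of \cite{M} on $KL$-classes of
*-homomorphisms and on the range of the invariant.

We end with some notation. We write $\T=\R/\Z$, and often let a real number
stand for its class. $T(A)$ is the tracial state space of $A$, and $\Aff T(A)$
is the space of continuous affine real functions on it. $\Tr$ is the
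unnormalized trace. Representations are finite dimensional and unital, possibly
of dimension zero. We write $\sim$ for unitary equivalence and $r\pi$ for the
direct sum of $r$ copies of $\pi$. Continuity of a path of representations means
pointwise norm continuity. The maps of an inductive sequence
$(A_k,\alpha_k)$ are denoted by $\alpha_{j,k}:A_j\to A_k$ and
$\alpha_{j,\infty}:A_j\to A$.

\section{Building blocks}

A building block of size $n$ is an algebra
$$
C=\{f\in C(\T)\otimes M_n: f(x_i)\in M_{d_i},\ i=1,\dots,N\},
$$
where the exceptional points $x_1,\dots,x_N$ are distinct and each $M_{d_i}$ is
unitally embedded in $M_n$. After conjugation by a unitary in
$C(\T)\otimes M_n$ the embeddings are $a\mapsto\diag(a,\dots,a)$. Since $d_i=n$
is allowed, we can declare further points to be exceptional, and we always take
$N\ge1$. The exceptional points cut $\T$ into closed intervals, which we call
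\emph{edges}.

Let $\ev_x:C\to M_n$ be evaluation at $x$. The irreducible representations are
the $\Lambda_x$, $x\in\T$, where $\Lambda_{x_i}$ is evaluation with values in
$M_{d_i}$ and $\Lambda_x=\ev_x$ at other points. Thus $\ev_x=\mu(x)\Lambda_x$
with $\mu(x)=n/\dim\Lambda_x$. For $\theta\in\R^L$ put
$\ev_\theta=\ev_{\theta_1}\oplus\dots\oplus\ev_{\theta_L}$ and
$\Sigma\theta=\theta_1+\dots+\theta_L$. Every representation has the form
\begin{equation}\label{dec}
\pi\sim\rho\oplus\ev_\theta,\qquad
\rho=\bigoplus_{i=1}^N r_i\Lambda_{x_i},\quad 0\le r_i<\mu(x_i).
\end{equation}
We call $\rho$ the \emph{remainder} of $\pi$ and
$\theta_1,\dots,\theta_L\in\T$ its \emph{free points}. Both are determined by
$\pi$, the free points as an unordered tuple. A free point may be exceptional.

Let $\cC$ be the class of finite direct sums of building blocks. The spectrum
$X_C$ of $C\in\cC$ is a disjoint union of circles, one for each summand. A
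representation of $C$ has one \emph{component} for each summand. Let $s(C)$ be
the least dimension of an irreducible representation.

Put $V(C)=C_\R(X_C)$. We regard $a\in V(C)$ also as a central element of $C$,
and write $\langle a,\pi\rangle=\Tr\pi(a)$. Then
$$
(\min a)\dim\pi\le\langle a,\pi\rangle\le(\max a)\dim\pi.
$$
The extreme tracial states of $C$ are the normalized traces of the $\Lambda_x$,
so $V(C)=\Aff T(C)$. A unital *-homomorphism $\psi:C\to D$ in $\cC$ induces a
positive unital map $\psi_*:V(C)\to V(D)$, with
$\langle\psi_*a,\pi\rangle=\langle a,\pi\circ\psi\rangle$.

\begin{lemma}\label{system}
Let $A$ be a simple unital infinite dimensional inductive limit of a sequence in
$\cC$. The sequence $(A_k,\alpha_k)$ can be chosen so that each $\alpha_k$ is
unital and $\alpha_{k,\infty}$ vanishes on no summand of $A_k$. Write
$\widehat a\in\Aff T(A)$ for the image of $a\in V(A_j)$. Then:
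\begin{itemize}
\item[(i)] $s(A_k)\to\infty$.
\item[(ii)] The functions $\widehat a$ are dense in $\Aff T(A)$. The minimum and
maximum of $(\alpha_{j,k})_*a$ converge to those of $\widehat a$ as
$k\to\infty$.
\item[(iii)] If $a\ge0$ and $\alpha_{j,\infty}(a)\ne0$, then $\min\widehat a>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J_k$ be the sum of the summands of $A_k$ on which $\alpha_{k,\infty}$
vanishes. A non-zero projection in a building block is non-zero at every point,
so it generates the block as an ideal. Hence all projections in
$\ker\alpha_{k,\infty}$ lie in $J_k$. It follows that
$\alpha_k(J_k)\subseteq J_{k+1}$, and we may replace $A_k$ by $A_k/J_k$. For
large $k$ we have $\alpha_{k,\infty}(1)=1$. Then $1-\alpha_k(1)$ is a projection
in $\ker\alpha_{k+1,\infty}$, so it is zero. Discard the earlier terms.

The sequence $s(A_k)$ is non-decreasing. If it were bounded, all $A_k$ with $k$
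large would have a representation $\pi_k$ of one fixed dimension $d\ge1$. The
limits of $\pi_k\circ\alpha_{j,k}$ along a free ultrafilter would define a
unital *-homomorphism $A\to M_d$, which is impossible. This proves (i).
Statement (ii) holds because $T(A)$ is the inverse limit of the compact convex
sets $T(A_k)$, and (iii) because every tracial state of $A$ is faithful.
\end{proof}

From now on all *-homomorphisms are unital, and all sequences are chosen as in
Lemma \ref{system}.

\section{$K$-theory and determinants}

We describe the $K$-theory of $C\in\cC$ by means of functions on its
representations. For a unitary $u$ in a matrix algebra over $C$, define a
$\T$-valued function $\det u$ by
$$
\Det\pi(u)=\exp\bigl(2\pi i\langle\det u,\pi\rangle\bigr).
$$
These functions form an abelian group $G(C)$ under pointwise addition. They are
additive in $\pi$ and continuous along paths. A *-homomorphism $\psi$ acts by
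$\psi_*\det u=\det\psi(u)$, so that
$\langle\psi_*\gamma,\pi\rangle=\langle\gamma,\pi\circ\psi\rangle$. Define
$\lambda:V(C)\to G(C)$ by $\lambda(a)=\det e^{2\pi ia}$, that is,
$\langle\lambda(a),\pi\rangle=\langle a,\pi\rangle$ modulo $\Z$.

Let $C$ be a building block. An element $\gamma\in G(C)$ is determined by the
continuous function $g(x)=\langle\gamma,\ev_x\rangle$ and the values
$h_i=\langle\gamma,\Lambda_{x_i}\rangle$, which satisfy $\mu(x_i)h_i=g(x_i)$.
All such data occur. Indeed, choose a continuous $f:\T\to\T$ with
$d_if(x_i)=h_i$ and take
$u=e^{2\pi if}\diag(e^{2\pi i(g-nf)},1,\dots,1)$.

Fix an element $v\in G(C)$ with $g(x)=x$. Let $w_i$ be the element with $g=0$,
$h_i=1/\mu(x_i)$, and $h_{i'}=0$ for $i'\ne i$. For $\pi$ as in \eqref{dec} we
have, modulo $\Z$,
\begin{equation}\label{vw}
\langle w_i,\pi\rangle=\frac{r_i}{\mu(x_i)},\qquad
\langle v,\pi\rangle=\langle v,\rho\rangle+\Sigma\theta.
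\end{equation}
So the $w_i$ determine the remainder, and then $v$ determines the sum of the
free points. If $e$ is the unit of the block, then
\begin{equation}\label{rel}
\mu(x_i)w_i=0,\qquad w_1+\dots+w_N=\lambda(e/n).
\end{equation}
For $C\in\cC$, each summand has its own $n$, $N$, $e$, $v$ and $w_i$.

\begin{lemma}\label{gen}
$G(C)$ is generated by $\lambda(V(C))$ and the elements $v$ and $w_i$ of the
summands. Its torsion subgroup is generated by the $w_i$ and the subgroups
$\lambda(\Q e)$.
\end{lemma}

\begin{proof}
We may assume that $C$ is a building block. After subtracting a multiple of $v$
from $\gamma$, the function $g$ lifts to a real function $na$. After subtracting
$\lambda(a)$ we have $g=0$, and then $\gamma$ is a combination of the $w_i$. If
$\gamma$ has finite order, $g$ is a rational constant from the start.
\end{proof}

\begin{prop}\label{exact}
For $C\in\cC$ there is a natural exact sequence
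$$
\begin{CD}
0 @>>> K_0(C) @>>> V(C) @>\lambda>> G(C) @>>> K_1(C) @>>> 0,
\end{CD}
$$
in which $K_0(C)\to V(C)$ is the pairing with traces and $\det u$ is mapped to
$[u]$. The image of $K_0(C)$ lies in the rational span of the units of the
summands.
\end{prop}

\begin{proof}
Let $C$ be a building block. The kernel of $C\to\bigoplus M_{d_i}$ is a sum of
suspensions of $M_n$ and has trivial $K_0$. Hence a class in $K_0(C)$ is
determined by its ranks at the $\Lambda_{x_i}$, and $K_0(C)\to V(C)$ is
injective. We have $\lambda(a)=0$ exactly when all $\langle a,\pi\rangle$ are
integers. This holds for classes in $K_0(C)$. Conversely, it forces $a$ to be a
constant in $\frac1d\Z$, where $d=\gcd(d_1,\dots,d_N)$. The constant $\frac1d$
comes from a minimal projection in $M_d\subseteq C$.

Let $u\in M_k(C)$ be a unitary with $\det u=0$. Write
$\Lambda_{x_i}(u)=e^{2\pi ib_i}$ with $b_i$ self-adjoint and $\Tr b_i=0$. Linear
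interpolation along the edges gives a self-adjoint $b\in M_k(C)$ with
$\Tr b(x)=0$ for all $x$. On each edge $ue^{-2\pi ib}$ is a loop in $SU(kn)$
based at $1$. Such loops are contractible, so $[u]=0$. Thus $\det u\mapsto[u]$
is well defined. It is surjective and vanishes on $\lambda(V(C))$. Finally, if
$[u]=0$, then some $u\oplus1$ is a product of exponentials, and so
$\det u\in\lambda(V(C))$.
\end{proof}

We identify $K_0(C)$ with its image in $V(C)$. For $\gamma\in G(C)$ put
\begin{equation}\label{norm}
\|\gamma\|=\inf\{\|a\|:\lambda(a)=\gamma\}\in[0,\infty].
\end{equation}
Our invariant at the finite stages is the pair of groups
$$
E(C)=V(C)\oplus G(C),\qquad E_0(C)=K_0(C)\oplus\Tor G(C),
$$
with $\|(a,\gamma)\|=\max(\|a\|,\|\gamma\|)$. Both are functors, and inner
automorphisms act trivially. We will control *-homomorphisms exactly on $E_0$ and
approximately on $E$. Lemma \ref{gen} and Proposition \ref{exact} show:
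\begin{equation}\label{finite}
\parbox{0.85\textwidth}{A map on $E(C)$ whose two components are additive,
commute with $\lambda$, and send $V(C)$ into a rational vector space, is
determined on $E_0(C)$ by its values at the finitely many elements $e$ and
$w_i$.}
\end{equation}

\section{Homomorphisms between building blocks}

Here we show that two *-homomorphisms are nearly conjugate if their free points
can be matched in a coherent way.

Extend each $\theta\in\R^L$, $L\ge1$, to a sequence $(\theta_p)_{p\in\Z}$ by
$\theta_{p+L}=\theta_p+1$. Call $\theta$ \emph{ordered} if this sequence is
non-decreasing. We also count the empty tuple as ordered.

\begin{lemma}\label{lift}
{\rm(i)} Given $L\ge1$ points of $\T$ and a real number $\Sigma$ that represents
their sum, exactly one ordered $\theta\in\R^L$ represents these points and has
$\Sigma\theta=\Sigma$.

{\rm(ii)} Let $\pi_t$, $t\in[0,1]$, be one component of a continuous path of
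representations of $C\in\cC$. The remainder and the number $L$ of free points
are constant, and the sum of the free points is continuous. If $L\ge1$ and
$\Sigma(t)$ is a continuous real lift of this sum, the tuple $\theta(t)$ given
by {\rm(i)} is continuous.
\end{lemma}

\begin{proof}
(i) The sequence $(\theta_p)$ must list all real lifts of the given points in
increasing order, with multiplicity. Such a list is unique up to a shift of the
index, and a shift by one changes $\Sigma\theta$ by one.

(ii) The first claims follow from \eqref{vw} and the continuity of
$\dim\pi_t=\langle e,\pi_t\rangle$. The tuples $\theta(t)$ are bounded. Suppose
$t_k\to t$ and $\theta(t_k)\to\theta$. Then $\theta$ is ordered,
$\Sigma\theta=\Sigma(t)$, and $\rho\oplus\ev_\theta$ has the same character as
$\pi_t$. Hence $\theta=\theta(t)$.
\end{proof}

To $\theta,\theta'\in\R^L$ we associate the periodic, right continuous step
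function
$$
H(t)=\#\{p\in\Z:\theta_p\le t<\theta_p'\}-\#\{p\in\Z:\theta_p'\le t<\theta_p\}.
$$
For an interval $I$ of length $|I|<1$, let $a_I\in C_\R(\T)$ be a primitive of
$1_{I+\Z}-|I|$. Then
\begin{equation}\label{int}
\int_I H=\sum_{p=1}^L\int_{\theta_p}^{\theta_p'}1_{I+\Z}
=|I|(\Sigma\theta'-\Sigma\theta)
+\sum_{p=1}^L\bigl(a_I(\theta_p')-a_I(\theta_p)\bigr).
\end{equation}
In particular, $H$ depends only on $\Sigma\theta'-\Sigma\theta$ and on the two
unordered tuples in $\T$. If $\theta$ and $\theta'$ are ordered and
$\theta_p\le t<\theta_p'$, then
\begin{equation}\label{low}
H(t)>\#\{r\in\Z:\theta_p<\theta_r\le t\}.
\end{equation}
Indeed, every $r\ge p$ with $\theta_r\le t$ contributes $1$ to $H(t)$, while a
negative contribution would require both $r<p$ and $r>p$.

Two representations $\pi,\pi'$ of a building block are
\emph{$(\eta,b)$-matched} if there are a representation $\rho$ and real tuples
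$\xi,\xi'$ of the same length such that
$$
\pi\sim\rho\oplus\ev_\xi,\quad\pi'\sim\rho\oplus\ev_{\xi'},\quad
|\xi_p'-\xi_p|\le\eta\ \text{ for all }p,\quad\Sigma\xi'-\Sigma\xi=b.
$$
Then $r\pi$ and $r\pi'$ are $(\eta,rb)$-matched. By appending the free points of
$\rho$ to both tuples, we can always take $\rho$ to be the remainder of both
$\pi$ and $\pi'$.

\begin{lemma}\label{sort}
Let $\pi,\pi'$ be $(\eta,b)$-matched, and let $\theta,\theta'$ be ordered tuples
that represent their free points. If $\Sigma\theta'-\Sigma\theta=b$, then
$|\theta_p'-\theta_p|\le\eta$ for all $p$.
\end{lemma}

\begin{proof}
The pairs $\theta,\theta'$ and $\xi,\xi'$ give the same function $H$. Computing
with the second pair, we get
$$
H(t)\le\#\{r:t-\eta<\xi_r\le t\}=\#\{r:t-\eta<\theta_r\le t\}.
$$
If $\theta_p'>\theta_p+\eta$, this contradicts \eqref{low} at $t=\theta_p+\eta$.
The other inequality follows by symmetry.
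\end{proof}

\begin{lemma}\label{path}
Let $\sigma_t\sim\pi_t$, $t\in[0,1]$, be two continuous paths of representations
of $C$ on $\C^m$. Let $U_t$ be the set of unitaries $u$ with
$u\sigma_t(\cdot)u^*=\pi_t$. Given $u_0\in U_0$, $u_1\in U_1$, a finite set
$F\subseteq C$ and $\epsilon>0$, there is a continuous path of unitaries $u_t$
from $u_0$ to $u_1$ such that
$$
\|u_t\sigma_t(f)u_t^*-\pi_t(f)\|<\epsilon,\quad f\in F,\ t\in[0,1].
$$
\end{lemma}

\begin{proof}
Choose $0<\epsilon'<1$ with $4\epsilon'\|f\|<\epsilon$ for $f\in F$. Let $O_t$
be the set of unitaries at distance less than $\epsilon'$ from $U_t$. The set
$U_t$ is a coset of the unitary group of the commutant of $\sigma_t$. So it is
path-connected, and so is $O_t$. Each $t$ has a neighbourhood $J$ such that, for
$t'\in J$,
$$
U_{t'}\subseteq O_t,\qquad
\|u\sigma_{t'}(f)u^*-\pi_{t'}(f)\|<\epsilon,\quad u\in O_t,\ f\in F.
$$
The inclusion follows from compactness of $U(m)$, and the estimate from
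continuity. Divide $[0,1]$ into intervals, each contained in some such $J$.
Choose an element of $U_{t'}$ at each interior division point $t'$, and join
consecutive choices inside the corresponding $O_t$.
\end{proof}

\begin{prop}\label{conj}
Let $C,D\in\cC$, let $F\subseteq C$ be finite, and let $\epsilon,\eta>0$. Assume
that $\|f(x)-f(x')\|<\epsilon$ whenever $f\in F$ and $x,x'$ lie on the same
circle at distance at most $\eta$. Let $\varphi,\psi:C\to D$ be
*-homomorphisms. Assume that for each summand of $C$ there is a $b\in V(D)$ such
that the corresponding components of $\Lambda_y\circ\varphi$ and
$\Lambda_y\circ\psi$ are $(\eta,\langle b,\Lambda_y\rangle)$-matched for all
$y\in X_D$. Then there is a unitary $u\in D$ with
$$
\|u\varphi(f)u^*-\psi(f)\|<6\epsilon,\quad f\in F.
$$
\end{prop}

\begin{proof}
We may assume that $D$ is a building block. Note that the components of
$\ev_t\circ\varphi$ and $\ev_t\circ\psi$ are
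$(\eta,\langle b,\ev_t\rangle)$-matched for every $t\in\T$.

We first arrange that $\varphi$ and $\psi$ agree, and that each $b$ vanishes, at
the exceptional points $y$ of $D$. Use the matchings at $y$ to define
$$
\omega_y^s=\bigoplus\bigl(\rho\oplus\ev_{\xi'+s(\xi-\xi')}\bigr),
\quad s\in[0,1],
$$
where the sum runs over the summands of $C$. Unitaries at the exceptional points
extend to unitaries in $D$. So after conjugating $\varphi$ and $\psi$ we have
$\Lambda_y\circ\varphi=\omega_y^1$ and $\Lambda_y\circ\psi=\omega_y^0$. Choose
a continuous map $\T\to\T$, close to the identity, that collapses a small arc
$[y-r,y+r]$ to $y$ for each $y$. Compose all the functions $\varphi(f)$,
$\psi(f)$ and $b$ with it. This preserves the hypothesis, and we can ensure that
it changes $\varphi$ and $\psi$ by less than $\epsilon$ on $F$. Now redefine
$\varphi$ and $b$ on these arcs by
$$
\ev_{y+t}\circ\varphi=\mu(y)\,\omega_y^{|t|/r},\qquad
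b_{\rm new}(y+t)=\frac{|t|}r\,b(y),\qquad |t|\le r.
$$
This changes $\varphi$ by less than $\epsilon$ on $F$. It preserves the
hypothesis, because the components of $\omega_y^s$ and $\omega_y^0$ are
$(\eta,s\langle b,\Lambda_y\rangle)$-matched. We have obtained the desired
agreement at a total cost of less than $3\epsilon$.

Next consider an edge. For each summand of $C$, Lemma \ref{lift} gives
continuous ordered tuples $\theta(t)$ and $\theta'(t)$ that represent the free
points of $\ev_t\circ\varphi$ and $\ev_t\circ\psi$, with
$$
\Sigma\theta'(t)-\Sigma\theta(t)=\langle b,\ev_t\rangle.
$$
They coincide at the end points by Lemma \ref{lift}(i). By Lemma \ref{sort}
their entries differ by at most $\eta$ everywhere. Hence, with $\rho$ now the
common remainder along the edge, the paths
$$
\sigma_t=\bigoplus(\rho\oplus\ev_{\theta(t)}),\qquad
\sigma_t'=\bigoplus(\rho\oplus\ev_{\theta'(t)})
$$
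have the same end points and differ by less than $\epsilon$ on $F$. Lemma
\ref{path} gives unitary paths $u_t$ and $u_t'$, with the same end points, that
conjugate $\sigma_t$ to $\ev_t\circ\varphi$ and $\sigma_t'$ to $\ev_t\circ\psi$
up to $\epsilon$ on $F$. Then $u_t'u_t^*$ conjugates $\ev_t\circ\varphi$ to
$\ev_t\circ\psi$ up to $3\epsilon$ on $F$, and it equals $1$ at the end points.
These paths, one for each edge, form a unitary in $D$.
\end{proof}

\section{Uniqueness}

We now use simplicity to produce the matchings required in Proposition
\ref{conj}.

\begin{thm}\label{un}
Let $(A_k,\alpha_k)$ be a sequence as in Lemma \ref{system}. Let
$F\subseteq A_j$ be finite and let $\epsilon>0$. There exist $k\ge j$, a finite
set $S\subseteq E(A_k)$ and $\delta>0$ with the following property. If $D\in\cC$
and $\varphi,\psi:A_k\to D$ are *-homomorphisms such that
\begin{itemize}
\item[(i)] $\varphi_*=\psi_*$ on $E_0(A_k)$,
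\item[(ii)] $\|\varphi_*x-\psi_*x\|<\delta$ for $x\in S$,
\end{itemize}
then there is a unitary $u\in D$ with
$$
\|u\varphi(f)u^*-\psi(f)\|<\epsilon,\quad f\in\alpha_{j,k}(F).
$$
\end{thm}

\begin{proof}
Choose $\eta<1$ as in Proposition \ref{conj} for $F$ and $\epsilon/6$, and an
integer $q\ge3/\eta$. Cut each circle of $X_{A_j}$ into $q$ closed arcs of
length $1/q$. For each arc $I$ choose $h_I\in V(A_j)$ with $0\le h_I\le1$ that
is supported in $I$, vanishes at the exceptional points, and equals $1$ near
some interior point $t_I$ of $I$. Call $I$ \emph{full} if
$\alpha_{j,\infty}(h_I)\ne0$. Otherwise call $t_I$ a \emph{gap point}. By Lemma
\ref{system} there are $k\ge j$ and $c>0$ such that, with
$\alpha=\alpha_{j,k}$,
$$
\alpha_*h_I\ge c\ \text{ if $I$ is full},\qquad
\|\alpha(h_I)\|<1\ \text{ otherwise}.
$$
Let $Y$ be the union of the sets $\{h_I=1\}$ for the arcs that are not full. It
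is a neighbourhood of the gap points, and no representation that factors through
$\alpha$ contains a $\Lambda_x$ with $x\in Y$.

On each circle that has gap points, fix one of them, $t_0$. Choose
$\ell\in V(A_j)$, supported on that circle, such that $\ell(t)=t/n$ for
$t\in\,]t_0,t_0+1[\,\setminus Y$. Regard also $a_I$ as an element of $V(A_j)$
supported on the circle of $I$. Let $S$ consist of the images under $\alpha_*$
of all the elements $v$, $\ell$ and $a_I$. Choose $\delta>0$ such that
$\delta(n+q)<c$ for the size $n$ of every summand of $A_j$.

Let $\varphi$ and $\psi$ be given, and put
$\Delta=(\psi_*-\varphi_*)\circ\alpha_*$. Fix a summand of $A_j$. If its circle
has gap points, let $b=\Delta\ell$. Otherwise use (ii) to choose $b\in V(D)$
with $\lambda(b)=\Delta v$ and $\|b\|<\delta$. In both cases $\|b\|<\delta$. Let
$\Lambda$ be an irreducible representation of $D$, of dimension $d$. Let $\pi$
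and $\pi'$ be the components of $\Lambda\circ\varphi\circ\alpha$ and
$\Lambda\circ\psi\circ\alpha$ in our summand. By Proposition \ref{conj} it
suffices to show that they are $(\eta,\langle b,\Lambda\rangle)$-matched.

By (i) we have $\Delta e=0$ and $\Delta w_i=0$. So $\pi$ and $\pi'$ have the
same remainder and the same number of free points. If $I$ is a full arc of our
circle, then $\langle h_I,\pi\rangle\ge cd$ and
$\langle h_I,\pi'\rangle\ge cd$. Since $h_I$ vanishes at the exceptional points,
\begin{equation}\label{many}
\text{each of $\pi$ and $\pi'$ has at least $cd/n$ free points in $I$.}
\end{equation}

We claim that the free points have ordered representatives $\theta,\theta'$ such
that $\Sigma\theta'-\Sigma\theta=\langle b,\Lambda\rangle$ and no lift of a gap
point lies between $\theta_p$ and $\theta_p'$ for any $p$. If there are no gap
points, then free points exist by \eqref{many}, and the claim follows from
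\eqref{vw} and Lemma \ref{lift}(i). Otherwise take the ordered representatives
in $]t_0,t_0+1[$. Then
$\Sigma\theta'-\Sigma\theta=\langle\Delta\ell,\Lambda\rangle$, as required. Let
$t_1\in\,]t_0,t_0+1[$ be another gap point. Choose $g\in V(A_j)$ that agrees
outside $Y$ with the indicator function of the arc $]t_0,t_1[$. Then
$\alpha(g^2-g)$ vanishes in every irreducible representation, so $\alpha(g)$ is
a projection. By (i), $\Delta g=0$. Thus $\theta$ and $\theta'$ have the same
number of entries in $]t_0,t_1[$, and the claim follows.

Suppose that $\theta_p'>\theta_p+\eta$ for some $p$. Then
$]\theta_p,\theta_p'[$ contains lifts of two consecutive arcs, $I$ followed by
$I'$. By the claim $I$ is full. So \eqref{low} and \eqref{many} give $H\ge cd/n$
on $I'$. Together with \eqref{int} and (ii) this yields
$$
\frac{cd}{nq}\le\int_{I'}H
=\frac1q\langle b,\Lambda\rangle+\frac1n\langle\Delta a_{I'},\Lambda\rangle
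\le\delta d\Bigl(\frac1q+\frac1n\Bigr)<\frac{cd}{nq},
$$
a contradiction. Exchanging $\varphi$ and $\psi$, we conclude that
$|\theta_p'-\theta_p|\le\eta$ for all $p$.
\end{proof}

\section{Existence}

The next theorem says that, when there is enough room, the relations \eqref{rel}
are the only obstruction to prescribing the images of $e$, $v$ and $w_i$. It
also gives a lower bound on traces, which is all that we will need.

\begin{thm}\label{ex}
Let $C,D\in\cC$ and $\epsilon>0$. Let $Z\subseteq X_C$ be a finite set, and let
$c_z\in V(D)$, $z\in Z$, be non-negative. For each summand of $C$, with circle
$X$, let $e'\in K_0(D)$ and $v',w_1',\dots,w_N'\in G(D)$ be given such that
\begin{itemize}
\item[(i)] $\mu(x_i)w_i'=0$ and $w_1'+\dots+w_N'=\lambda(e'/n)$,
\item[(ii)] $\langle e'-\sum_{z\in Z\cap X}c_z,\Lambda_y\rangle\ge(N+1)n$ for
all $y\in X_D$,
\item[(iii)] $n/s(D)<\epsilon$.
\end{itemize}
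Assume that the elements $e'$ have sum $1$. Then there is a *-homomorphism
$\psi:C\to D$ such that $\psi_*e=e'$, $\psi_*v=v'$ and $\psi_*w_i=w_i'$ for
every summand, and
$$
\psi_*a\ge\sum_{z\in Z}a(z)(c_z-\epsilon),\quad 0\le a\in V(C).
$$
\end{thm}

\begin{proof}
We may assume that $D$ is a building block, of size $m$. Add exceptional points
to $D$ until each $c_z$ varies by less than $\epsilon-n/s(D)$ on each edge, for
all the sizes $n$ that occur in $C$. Fix a summand of $C$, and let $z$ run over
$Z\cap X$.

Let $y$ be an exceptional point of $D$. By (i) we can write
$\langle w_i',\Lambda_y\rangle=r_i/\mu(x_i)$ with integers $0\le r_i<\mu(x_i)$,
and
$$
L=\frac1n\langle e',\Lambda_y\rangle-\sum_{i=1}^N\frac{r_i}{\mu(x_i)}
$$
is an integer. Put $\nu_z(y)=\lfloor\langle c_z,\Lambda_y\rangle/n\rfloor$. By
(ii), $L\ge1+\sum_z\nu_z(y)$. Let $\sigma_y$ be a representation with remainder
$\bigoplus r_i\Lambda_{x_i}$ and $L$ free points, chosen as follows. Place
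$\nu_z(y)$ of them at $z$ for each $z$, and choose the others so that
$\langle v,\sigma_y\rangle=\langle v',\Lambda_y\rangle$. Then $e,v,w_i$ take the
same values on $\sigma_y$ as $e',v',w_i'$ do on $\Lambda_y$.

Now consider an edge from $y_0$ to $y_1$. The numbers $\langle e',\ev_t\rangle$
and $\langle w_i',\ev_t\rangle$ are continuous in $t$ and take values in
discrete sets, so they are constant. Hence $\mu(y_0)\sigma_{y_0}$ and
$\mu(y_1)\sigma_{y_1}$ have the same remainder and the same number of free
points. The free points of each include
$$
\nu_z=\min\bigl(\mu(y_0)\nu_z(y_0),\,\mu(y_1)\nu_z(y_1)\bigr)
$$
copies of every $z$, and at least one further point. Keep the remainder and
these copies fixed along the edge. Pair off the other free points at the two
ends in any way, and join all pairs but one by arbitrary paths in $\T$. Define
the last free point by the equation
$\langle v,\pi_t\rangle=\langle v',\ev_t\rangle$, where $\pi_t$ is the resulting
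representation. By \eqref{vw} this point moves continuously. It has the correct
values at the ends, because the equation holds for $\mu(y_0)\sigma_{y_0}$ and
$\mu(y_1)\sigma_{y_1}$.

Take direct sums over the summands of $C$. Since the $e'$ have sum $1$, we
obtain a representation of dimension $\dim\Lambda_y$ at each exceptional point
$y$, and a path of $m$-dimensional representations on each edge. The value of
the path at an end point $y$ is equivalent to $\mu(y)$ copies of the
representation at $y$. As $U(m)$ is connected, we can turn these equivalences
into equalities by conjugating with a path of unitaries on each edge. This
defines $\psi$, and $\psi_*$ has the required values at $e$, $v$ and $w_i$.
Finally, for $t$ on the edge above, $\ev_t\circ\psi$ contains $\nu_z$ copies of
$\ev_z$, and
$$
\frac{n\nu_z}m\ge\min_{y=y_0,y_1}\Bigl(c_z(y)-\frac n{\dim\Lambda_y}\Bigr)
\ge c_z(t)-\epsilon.
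$$
The inequality follows, since
$(\psi_*a)(t)=\frac1m\langle a,\ev_t\circ\psi\rangle$.
\end{proof}

\section{Admissible homomorphisms}

Let $A=\varinjlim(A_k,\alpha_k)$ and $B=\varinjlim(B_k,\beta_k)$ be as in Lemma
\ref{system}. Fix an isomorphism of their Elliott invariants, and use it to
identify $K_0(A)$ with $K_0(B)$, $K_1(A)$ with $K_1(B)$, and $\Aff T(A)$ with
$\Aff T(B)$. We denote these by $K_0$, $K_1$ and $\Aff T$. The algebras $A_k$
and $B_k$ will be called \emph{stages}. We are going to map the invariants of
all stages into one group.

Form the algebraic inductive limits $V_A=\varinjlim V(A_k)$ and
$G_A=\varinjlim G(A_k)$. Proposition \ref{exact} gives an exact sequence
$$
\begin{CD}
0 @>>> V_A/K_0 @>\lambda>> G_A @>>> K_1 @>>> 0.
\end{CD}
$$
It splits, since $V_A/K_0$ is divisible. Fix a splitting and write
$G_A=V_A/K_0\oplus K_1$. Do the same for $B$.

Both $V_A$ and $V_B$ contain the rational span $\Q K_0\cong K_0\otimes\Q$ of
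$K_0$. Let $\cV$ be the rational vector space
$(V_A\oplus V_B)/\{(x,-x):x\in\Q K_0\}$, which contains $V_A$ and $V_B$. Put
$$
\cG=\cV/K_0\oplus K_1,\qquad\cE=\cV\oplus\cG,
$$
and let $\lambda:\cV\to\cG$ be the obvious map. The maps from $V_A$ and $V_B$ to
$\Aff T$ agree on $K_0$, by the compatibility of $K_0$ with traces. So they
define a map $a\mapsto\widehat a$ on $\cV$. Give $\cV$ the seminorm
$\|\widehat a\|$, use formula \eqref{norm} on $\cG$, and take the maximum on
$\cE$. For each stage $C$ we have a canonical map $\iota:E(C)\to\cE$. These maps
commute with $\lambda$ and with the connecting maps.

\begin{lemma}\label{common}
The following statements hold for $A$, and likewise for $B$.
\begin{itemize}
\item[(i)] $V_A\oplus G_A$ is dense in $\cE$ and contains $K_0\oplus\Tor\cG$.
\item[(ii)] Let $x\in E(A_j)$. If $\iota x=0$, then $(\alpha_{j,k})_*x=0$ for
large $k$. If $\|\iota x\|<\delta$, then $\|(\alpha_{j,k})_*x\|<\delta$ for
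large $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Density follows from Lemma \ref{system}(ii), and
$\Tor\cG=\Q K_0/K_0\oplus\Tor K_1$ is contained in $G_A$. The first claim in
(ii) holds because $V_A\oplus G_A$ embeds in $\cE$. For $x\in V(A_j)$ the second
claim is part of Lemma \ref{system}(ii). If $x\in G(A_j)$, write
$\iota x=\lambda(a)$ with $a\in\cV$ and $\|a\|<\delta$. Since
$\lambda(a)\in G_A$, we have $a\in V_A+K_0=V_A$. So $a$ comes from a finite
stage, and both the equation and the estimate hold at all late stages.
\end{proof}

Let $C$ and $D$ be stages, let $S\subseteq E(C)$ be finite, and let $\delta>0$.
A *-homomorphism $\psi:C\to D$ is \emph{$(S,\delta)$-admissible} if
$$
\iota\psi_*x=\iota x\ \text{ for }x\in E_0(C),\qquad
\|\iota\psi_*x-\iota x\|<\delta\ \text{ for }x\in S.
$$
This property is preserved if $\psi$ is conjugated by a unitary or followed by a
connecting map. If $\psi$ is $(S,\delta)$-admissible and $\psi'$ is
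$(\psi_*S,\delta')$-admissible, then $\psi'\circ\psi$ is
$(S,\delta+\delta')$-admissible. The next two propositions also hold with $A$
and $B$ interchanged.

\begin{prop}\label{adex}
For every $j$, every finite set $S\subseteq E(A_j)$ and every $\delta>0$, there
is an $(S,\delta)$-admissible *-homomorphism $A_j\to B_l$ for some $l$.
\end{prop}

\begin{proof}
By Lemma \ref{gen}, $E(A_j)$ is generated as a group by $E_0(A_j)$, the elements
$v$, and the elements $a$ and $\lambda(a)$ with $0\le a\le1$. After decreasing
$\delta$ we may therefore assume that $S$ consists of the elements $v$ and a
finite set $S'$ of such functions $a$. We may also assume that $S'$ is closed
under $a\mapsto1-a$.

Choose a finite partition of unity $(h_z)$ on $X_{A_j}$, indexed by points $z$,
such that $h_z$ is supported on the circle of $z$ and
$$
\Bigl\|a-\sum_za(z)h_z\Bigr\|<\frac\delta4,\quad a\in S'.
$$
Let $Z$ be the set of those $z$ for which $\alpha_{j,\infty}(h_z)\ne0$, and put
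$\epsilon=\delta/(4\,\#Z)$. Each circle meets $Z$, since no summand vanishes in
the limit. By Lemma \ref{system}(ii) and (iii) there are $l$ and
$c_z\in V(B_l)$ such that
$$
\max(0,\widehat{h_z}-\epsilon)<\widehat{c_z}<\widehat{h_z},\quad z\in Z,
$$
at every trace. By Lemma \ref{common}(i) we can increase $l$ and find, for each
summand of $A_j$, elements $e'\in K_0(B_l)$ and $v',w_i'\in G(B_l)$ with
$$
\iota e'=\iota e,\qquad\iota w_i'=\iota w_i,\qquad\|\iota v'-\iota v\|<\delta.
$$

The hypotheses of Theorem \ref{ex} hold once we move these elements to a late
enough stage. Indeed, the relations in (i) and the equation $\sum e'=1$ hold
after applying $\iota$, so Lemma \ref{common}(ii) applies to them. The elements
$c_z$ and $e'-\sum_{z\in Z\cap X}c_z$ have strictly positive images in $\Aff T$.
At all late stages they are therefore bounded below by a fixed positive
constant. Conditions (ii) and (iii) now follow from $s(B_l)\to\infty$.

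Let $\psi:A_j\to B_l$ be given by Theorem \ref{ex}. By \eqref{finite},
$\iota\psi_*=\iota$ on $E_0(A_j)$, and the required estimate holds at the
elements $v$. For $a\in S'$,
$$
\widehat{\psi_*a}\ge\sum_{z\in Z}a(z)(\widehat{h_z}-2\epsilon)
\ge\widehat a-\frac{3\delta}4.
$$
The same inequality for $1-a$ shows that $\|\iota\psi_*a-\iota a\|<\delta$.
\end{proof}

\begin{prop}\label{adun}
Given a finite set $F\subseteq A_j$ and $\epsilon>0$, let $k$, $S$ and $\delta$
be as in Theorem \ref{un}. If $l\ge k$ and $\psi:A_k\to A_l$ is
$(S,\delta)$-admissible, then there are $l'\ge l$ and a unitary $u\in A_{l'}$
such that
$$
\|u\,\alpha_{l,l'}(\psi(f))\,u^*-\alpha_{k,l'}(f)\|<\epsilon,
\quad f\in\alpha_{j,k}(F).
$$
\end{prop}

\begin{proof}
Apply Lemma \ref{common}(ii) to the finitely many elements
$\psi_*x-(\alpha_{k,l})_*x$, where $x$ is in $S$ or is one of the elements
$e,w_i$ of $A_k$. In view of \eqref{finite}, the maps $\alpha_{l,l'}\circ\psi$
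and $\alpha_{k,l'}$ satisfy the hypotheses of Theorem \ref{un} for large $l'$.
\end{proof}

\section{Main result}

We use Elliott's approximate intertwining argument in the following form
(\cite[Theorem 2.1]{ERR0}, \cite[Proposition 2.3.2]{R}). Let $C_1,C_2,\dots$ be
separable $C^*$-algebras, with *-homomorphisms $\gamma_i:C_i\to C_{i+2}$ and
$\psi_i:C_i\to C_{i+1}$ and finite sets $F_i\subseteq C_i$. Assume that
$\psi_i(F_i)\subseteq F_{i+1}$ and $\gamma_i(F_i)\subseteq F_{i+2}$, that
$\bigcup_r\gamma_{i,r}^{-1}(F_r)$ is dense in $C_i$ (where $r\ge i$ has the
parity of $i$), and that
\begin{equation}\label{tri}
\|\psi_{i+1}(\psi_i(f))-\gamma_i(f)\|<2^{-i},\quad f\in F_i.
\end{equation}
Then there is a *-isomorphism $\Psi$ from the limit of the odd terms to the
limit of the even terms such that, for $i$ and $r$ odd,
\begin{equation}\label{lim}
\Psi(\gamma_{i,\infty}(f))=\lim_{r\to\infty}
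\gamma_{r+1,\infty}\circ\psi_r\circ\gamma_{i,r}(f),\quad f\in C_i.
\end{equation}

\begin{thm}\label{main}
Let $A$ and $B$ be simple unital infinite dimensional inductive limits of
sequences of finite direct sums of building blocks. Suppose that
$\varphi_0:K_0(A)\to K_0(B)$ and $\varphi_1:K_1(A)\to K_1(B)$ are group
isomorphisms with $\varphi_0[1]=[1]$, and that $\varphi_T:T(B)\to T(A)$ is an
affine homeomorphism with
$$
\tau(\varphi_0(x))=\varphi_T(\tau)(x),\quad x\in K_0(A),\ \tau\in T(B).
$$
Then there is a *-isomorphism $\Psi:A\to B$ that induces $\varphi_0$,
$\varphi_1$ and $\varphi_T$.
\end{thm}

\begin{proof}
Use $\varphi_0$, $\varphi_1$ and $\varphi_T$ for the identifications of section
7, and fix a dense sequence in every stage. We construct stages
$C_1,C_3,\dots$ of $A$ and $C_2,C_4,\dots$ of $B$, with strictly increasing
indices and connecting maps $\gamma_i$. Along with them we construct
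*-homomorphisms $\psi_i:C_i\to C_{i+1}$, finite sets $F_i\subseteq C_i$ and
$S_i\subseteq E(C_i)$, and numbers $0<\delta_i\le2^{-i}$. Besides the hypotheses
of the intertwining argument, we require:
\begin{itemize}
\item[(a)] The conclusion of Proposition \ref{adun} holds on $F_i$, with
$\epsilon=2^{-i}$, for $(S_i,\delta_i)$-admissible maps defined on $C_i$.
\item[(b)] $S_i$ contains the elements $v$ of $C_i$, and the elements of
$V(C_i)$ given by the real parts of the members of $F_i$.
\item[(c)] $\psi_i$ is $(S_i,\delta_i/2)$-admissible.
\end{itemize}
Since $S_i$ may be enlarged and $\delta_i$ decreased, (b) can always be added to
(a). Start by applying Proposition \ref{adun} to any finite subset of $A_1$.

Suppose that the data up to $C_i$, $F_i$, $S_i$, $\delta_i$ and $\psi_{i-1}$
have been chosen (for $i=1$, ignore everything with index $i-1$). By Proposition
\ref{adex} there is a map $\psi$ from $C_i$ to a stage $D$ of the other sequence
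that is both $(S_i,\delta_i/2)$-admissible and
$((\psi_{i-1})_*S_{i-1},\delta_{i-1}/2)$-admissible. We may take $D$ later than
$C_{i-1}$. Then $\psi\circ\psi_{i-1}$ is $(S_{i-1},\delta_{i-1})$-admissible. By
(a) we can move $D$ further out and conjugate $\psi$, so that
$\psi\circ\psi_{i-1}$ is within $2^{-(i-1)}$ of the connecting map on $F_{i-1}$.

Choose a finite set $F\subseteq D$ that contains $\psi(F_i)$, the image of
$F_{i-1}$, and the images of the first $i$ terms of the dense sequences of all
stages preceding $D$. Proposition \ref{adun}, applied to $F$ and $2^{-(i+1)}$,
gives $C_{i+1}$, $S_{i+1}$ and $\delta_{i+1}$. Let $F_{i+1}$ be the image of $F$
in $C_{i+1}$, and let $\psi_i$ be $\psi$ followed by the connecting map. This
completes the induction, and we obtain a *-isomorphism $\Psi:A\to B$ satisfying
\eqref{lim}.

Let $r$ be odd. By (c), $\psi_r$ is compatible with $\varphi_0$. It is also
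compatible with $\varphi_1$. Indeed, $K_1(C_r)$ is generated by the classes of
the elements $v$ and $w_i$, and two elements of $\cG$ at finite distance have
the same component in $K_1$. Now let $f$ be a projection or a unitary in a
matrix algebra over $C_i$. All terms on the right of \eqref{lim} then have the
class prescribed by $\varphi_0$ or $\varphi_1$, and so does their norm limit.
Hence $\Psi$ induces $\varphi_0$ and $\varphi_1$. Finally, if $a$ is the real
part of a member of $F_r$, then (b) and (c) give
$$
\bigl|\tau(\gamma_{r+1,\infty}(\psi_r(a)))
-\varphi_T(\tau)(\gamma_{r,\infty}(a))\bigr|<2^{-r},\quad\tau\in T(B).
$$
By \eqref{lim} and density, $\tau\circ\Psi=\varphi_T(\tau)$ for all
$\tau\in T(B)$.
\end{proof}

\end{document}
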